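\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
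\newcommand{\Can}{\mathbf K}

\title{Group actions without stationary Radon measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every non-degenerate probability measure $\mu$ on a non-compact, second countable, locally compact group there is a free action of the group on a locally compact space with no non-zero $\mu$-stationary Radon measure. For discrete groups this settles a question of Alhalimi, Hutchcroft, Pan, Tamuz and Zheng. One action can be made to work for a whole $\sigma$-compact family of measures $\mu$, and in the discrete case it is enough that the support of $\mu$ generates an infinite subgroup.

As an application, a locally compact group is compact if and only if each of its actions on a locally compact space preserves a non-zero Radon measure.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Alhalimi, Hutchcroft, Pan, Tamuz and Zheng proved in \cite{AHPTZ} that a co-compact action of a finitely generated group $G$ on a locally compact Hausdorff space always has a non-zero $\mu$-stationary Radon measure, when $\mu$ is a non-degenerate finitely supported probability measure on $G$. An action is co-compact if the translates of some compact set cover the space, and a measure $\lambda$ is $\mu$-stationary if $\mu * \lambda = \lambda$. For compact spaces the result follows from the Markov--Kakutani theorem. The corresponding statement for \emph{invariant} Radon measures holds exactly for the supramenable groups, by a theorem of Kellerhals, Monod and R\o rdam, \cite{KMR}.

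It was asked in \cite{AHPTZ} whether co-compactness is needed. Actions without non-zero $\mu$-stationary Radon measures were found there in two cases: when $G$ is infinite and virtually nilpotent and $\mu$ is symmetric, and when $G$ is a free group and $\mu$ defines the simple random walk, see \cite[Section 1.2]{AHPTZ}. The expectation that such actions exist for every infinite group is stated as an open question in \cite[Section 1.3]{AHPTZ}.

More is known about invariant measures. Matui and R\o rdam, \cite[Proposition 4.3]{MR}, constructed for each countable infinite group a locally compact space on which it acts without preserving any non-zero Radon measure. Monod, \cite[Theorem C.1]{Monod}, recently deduced the same for non-compact, second countable, locally compact groups that contain a uniform lattice.

The purpose of this paper is to answer the question from \cite{AHPTZ}, and to do so for locally compact groups. Let $G$ be non-compact, second countable and locally compact, and let $\cP$ be a $\sigma$-compact set of non-degenerate probability measures on $G$. We construct a free action of $G$ on a second countable locally compact space on which no non-zero Radon measure $\lambda$ satisfies $\mu * \lambda \le \lambda$ for any $\mu \in \cP$ (Theorem~\ref{thm:main}). Nothing is assumed about symmetry, moments or absolute continuity. If $G$ is discrete, then the space can be taken to be the non-compact Cantor set, and non-degeneracy can be weakened to the necessary condition that the support of $\mu$ generates an infinite subgroup. In particular, a single action works for all such measures of finite support (Corollary~\ref{cor:moment}). We also remove the lattice, and second countability, from Monod's result (Corollary~\ref{cor:compact}).

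The obstruction to the existence of a measure is a variant of \cite[Lemma 4.1]{MR}: the space is generated by a sequence of compact sets, each of which is forced to be infinitely much heavier than the one before. In \cite{MR} and \cite{AHPTZ} this is arranged by means of a sequence of \emph{infinite} subsets of $G$ on whose finite Cartesian products the multiplication map is injective. In the stationary case every positive harmonic function must moreover have infinite sum over each of these sets, and such sets are exhibited in \cite{AHPTZ} for the free group. We use \emph{finite} sets instead, and multiply them in the order in which they are chosen. Injectivity then only requires each new set to be sufficiently separated. We show in Section~\ref{sec:dispersive} that there are arbitrarily separated finite sets which are heavy for all solutions of $\mu*\nu \le \nu$ on $G$ at once. The space is constructed from these sets in Section~\ref{sec:space}, and the main results are derived in Section~\ref{sec:main}.

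In Section~\ref{sec:all} we show that $\cP$ cannot be taken to be the set of all non-degenerate measures in Theorem~\ref{thm:main}. If one only considers the equation $\mu * \lambda = \lambda$, then it can, for a class of groups that includes the free groups and the finitely generated infinite virtually nilpotent groups.


\section{Preliminaries} \label{sec:prelim}

\noindent Except in Corollary~\ref{cor:compact}, $G$ is a non-compact, second countable, locally compact group with neutral element $e$. By a \emph{$G$-space} we mean a non-empty locally compact Hausdorff space $X$ with a jointly continuous action of $G$. The group acts on functions by $(g.f)(x) = f(g^{-1}.x)$, and on itself by left multiplication. A \emph{Radon measure} on $X$ is a positive linear functional on $C_c(X)$. When $X$ is second countable we identify it with a Borel measure that is finite on compact sets.

The set $\Prob(G)$ of Borel probability measures on $G$ is given the weak topology induced by the bounded continuous functions. This topology is metrizable, its compact sets are uniformly tight, convolution is jointly continuous, and $\mu \mapsto \mu(O)$ is lower semicontinuous for each open set $O \subseteq G$.

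\begin{definition} \label{def:excessive}
Let $\mu \in \Prob(G)$. A Radon measure $\lambda$ on a $G$-space $X$ is \emph{$\mu$-excessive} if $\mu * \lambda \le \lambda$, that is, if
$$\int_G \lambda(s^{-1}.f) \, d\mu(s) \le \lambda(f)$$
for all $f \ge 0$ in $C_c(X)$. It is \emph{$\mu$-stationary} if equality holds for all such $f$.
\end{definition}

\noindent For $\mu \in \Prob(G)$ and $T \in \N$ put
$$\mu_T = \frac1T \sum_{t=1}^T \mu^{*t}, \qquad \hat\mu = \sum_{t=0}^\infty 2^{-t-1} \mu^{*t}.$$
These probability measures commute with each other and depend continuously on $\mu$. A $\mu$-excessive measure is also excessive for every convex combination of convolution powers of $\mu$. We call $\mu$ \emph{non-degenerate} if the semigroup generated by $\supp \mu$ is dense in $G$. In that case $\hat\mu$ has full support.

\begin{definition} \label{def:probstar}
If $G$ is discrete, let $\Prob_*(G)$ be the set of $\mu \in \Prob(G)$ whose support generates an infinite subgroup. If $G$ is not discrete, let $\Prob_*(G)$ be the set of non-degenerate $\mu \in \Prob(G)$.
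\end{definition}

\noindent In both cases $\Prob_*(G)$ contains all non-degenerate measures, and none of its members is supported in a compact subgroup. The next two lemmas are standard. Together they say that the random walks of these measures leave every compact set on average.

\begin{lemma} \label{lm:finite}
If $\mu \in \Prob_*(G)$, then there is no non-zero finite $\mu$-stationary measure on $G$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is such a measure. Take $\varphi \ge 0$ in $C_c(G)$ with $\varphi(e) > 0$, and set $h(g) = \theta(g.\varphi)$. Then $h$ is a non-zero, non-negative function in $C_0(G)$, and
$$h(g) = \int_G h(s^{-1}g) \, d\mu(s), \qquad g \in G.$$
The set $Q$ where $h$ attains its maximum is compact and non-empty, and $s^{-1}Q \subseteq Q$ for all $s \in \supp \mu$. The closed semigroup generated by $(\supp \mu)^{-1}$ is therefore contained in $QQ^{-1}$. A compact subsemigroup of a topological group is a subgroup, so $\mu$ is supported in a compact subgroup. This is a contradiction.
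\end{proof}

\begin{lemma} \label{lm:escape}
Let $X$ be a second countable $G$-space and let $\cP \subseteq \Prob(G)$ be compact. Suppose that no $\mu \in \cP$ has a non-zero finite stationary measure on $X$. Then for each compact $K \subseteq X$ and each $\ep > 0$ there is $T \in \N$ such that
$$(\mu_T * \delta_x)(K) \le \ep, \qquad \mu \in \cP, \quad x \in X.$$
\end{lemma}

\begin{proof}
If not, then for each $T$ there are $\mu^{(T)} \in \cP$ and $x_T \in X$ such that the measure $\theta_T = (\mu^{(T)})_T * \delta_{x_T}$ satisfies $\theta_T(K) > \ep$. Along a subsequence, $\mu^{(T)}$ converges to some $\mu \in \cP$, and $\theta_T$ converges in the weak$^*$ topology of $C_0(X)^*$ to a finite measure $\theta$ with $\theta(K) \ge \ep$.

Let $f \in C_0(X)$. For $\kappa \in \Prob(G)$ define $P_\kappa f \in C_0(X)$ by $P_\kappa f(x) = \int f(s.x) \, d\kappa(s)$. The functions $s \mapsto f(s.x)$, $x \in X$, are uniformly bounded and equicontinuous, and weak convergence is uniform on such a family. Hence
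$$|\theta_T(P_\mu f) - \theta_T(f)| \le \|P_\mu f - P_{\mu^{(T)}} f\|_\infty + \frac2T \|f\|_\infty \to 0$$
along the subsequence. It follows that $\theta$ is $\mu$-stationary, contrary to the assumption.
\end{proof}

\noindent A proper continuous $G$-map $X' \to X$ sends non-zero Radon measures to non-zero Radon measures, and it preserves the properties of being $\mu$-excessive and $\mu$-stationary. Absence of such measures thus passes from $X$ to $X'$. The following lemma will therefore allow us to make our actions free. We denote by $\Can^*$ the non-compact Cantor set, which is characterized among non-compact locally compact Hausdorff spaces by being second countable, totally disconnected and perfect.

\begin{lemma} \label{lm:free}
Let $X$ be a second countable $G$-space.
\begin{enumerate}
\item There are a free second countable $G$-space $X'$ with a dense orbit and a proper continuous $G$-map $X' \to X$.
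\item If $G$ is discrete, and $X$ is non-compact and totally disconnected, then there are a free action of $G$ on $\Can^*$ and a proper continuous $G$-map $\Can^* \to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Veech's theorem, \cite[Theorem 2.2.1]{Veech}, there is a free compact $G$-space $Z$. The open sets $\{(g,z) \mid f(g.z) \ne f(z)\}$, $f \in C(Z)$, cover the $\sigma$-compact space $(G \setminus \{e\}) \times Z$, so countably many of them do. The corresponding functions and their translates generate a separable unital $C^*$-algebra, whose spectrum $Y$ is a free compact metrizable $G$-space. Let $X'$ be the closure of an orbit in $X \times Y$, and use the projection onto the first factor.

(ii). There is a free action of $G$ on the Cantor set $\Can$, see \cite{HM}, and $X \times \Can$ is homeomorphic to $\Can^*$.
\end{proof}


\section{Dispersive sets of measures on the group} \label{sec:dispersive}

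\noindent In this section we prove the estimate for excessive measures on $G$ on which the construction is based.

Let $D \subseteq G$. A subset $B$ of $G$ is \emph{$D$-separated} if the sets $Db$, $b \in B$, are pairwise disjoint. Right translates of $D$-separated sets are $D$-separated. If $D$ is a neighbourhood of $e$ and $K \subseteq G$ is compact, then there is a number $N(D,K)$ such that
\begin{equation} \label{eq:count}
|B \cap K| \le N(D,K)
\end{equation}
for all $D$-separated sets $B$. Indeed, $K$ is covered by finitely many right translates of a neighbourhood $V$ of $e$ with $VV^{-1} \subseteq D$, and each of these contains at most one point of $B$.

\begin{definition} \label{def:dispersive}
A set $\cN$ of Radon measures on $G$ is \emph{dispersive} if for each open neighbourhood $U$ of $e$, all compact sets $D, L \subseteq G$ and each $M > 0$, there is a finite $D$-separated set $C \subseteq G$ such that $e \in C$ and
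$$\nu(UC) \ge M \, \nu(L), \qquad \nu \in \cN.$$
\end{definition}

\noindent We first find infinite separated sets that the random walk has a definite chance of hitting from every starting point. For degenerate measures on discrete groups we need the lemma below. It is a form of the separated covering property from \cite{GTWZ}, and both the statement and the method of proof are due to Bernshteyn, \cite{Ber}.

\begin{lemma} \label{lm:LLL}
Suppose that $G$ is discrete. Let $D \subseteq G$ be finite with $e \in D$, and let $S \subseteq G$ be infinite. Then there are a finite set $P \subseteq S$ and a $D$-separated set $B \subseteq G$ such that $Py \cap B \ne \emptyset$ for all $y \in G$.
\end{lemma}

\begin{proof}
Put $E = D^{-1}D$, and take $N \in \N$ so large that
$$4 \, (1-2^{-|E|})^N N^2 |E|^2 \le 1.$$
Since $S$ is infinite, it has an $E$-separated subset $P$ with $N$ elements. For $\omega \in \{0,1\}^G$ let $B_\omega$ be the set of $b \in G$ such that $\omega(b) = 1$ and $\omega$ vanishes on $Eb \setminus \{b\}$. This set is $D$-separated.

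Give $\{0,1\}^G$ the uniform product measure, and let $\cE_y$ be the event that $Py \cap B_\omega = \emptyset$. The sets $Epy$, $p \in P$, are pairwise disjoint, so $\cE_y$ has probability $q = (1-2^{-|E|})^N$. It only depends on the coordinates in $EPy$. It is therefore independent of the family of all $\cE_{y'}$ with $y' \notin P^{-1}E^{-1}EPy$, which omits at most $d = N^2|E|^2$ events. As $4qd \le 1$, the Lov\'asz local lemma, \cite{EL}, shows that no finite collection of the events $\cE_y$ covers $\{0,1\}^G$. They are open, so by compactness some $\omega$ belongs to none of them. Take $B = B_\omega$.
\end{proof}

\begin{lemma} \label{lm:hit}
Let $\mu_0 \in \Prob_*(G)$, let $U$ be an open neighbourhood of $e$, and let $D \subseteq G$ be compact with $e \in D$. Then there are a $D$-separated set $B \subseteq G$, a number $\eta > 0$ and an open neighbourhood $\cO$ of $\mu_0$ in $\Prob(G)$ such that
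$$(\hat\mu * \delta_y)(UB) \ge \eta, \qquad \mu \in \cO, \quad y \in G.$$
\end{lemma}

\begin{proof}
Suppose first that $\mu_0$ is non-degenerate, and let $B$ be a maximal $D$-separated set. Choose a symmetric open neighbourhood $V$ of $e$ with $V^2 \subseteq U$, and cover $D^{-1}D$ by sets $Vd_1, \dots, Vd_k$. Each of these has positive $\hat\mu_0$-measure. By lower semicontinuity there are $\eta > 0$ and $\cO$ such that $\hat\mu(Vd_i) \ge \eta$ for all $i$ and all $\mu \in \cO$. Let $y \in G$. By maximality of $B$ there is $d \in D^{-1}D$ with $dy \in B$. If $d \in Vd_i$, then $Vd_i \subseteq Ud$, and so
$$(\hat\mu * \delta_y)(UB) \ge \hat\mu(Ud) \ge \hat\mu(Vd_i) \ge \eta.$$

In the remaining case $G$ is discrete. The support of $\hat\mu_0$ is then infinite, because a finite subsemigroup of a group is a subgroup. Apply Lemma~\ref{lm:LLL} with $S = \supp \hat\mu_0$ to get $P$ and $B$. Then
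$$(\hat\mu * \delta_y)(UB) \ge (\hat\mu * \delta_y)(B) \ge \min_{p \in P} \hat\mu(p)$$
for all $y \in G$. The right-hand side is continuous in $\mu$ and positive at $\mu_0$.
\end{proof}

\noindent The constant $\eta$ may be very small. We make up for this by letting the same mass be counted many times, in disjoint regions, on its way to infinity.

\begin{proposition} \label{prop:dispersive}
Let $\cP$ be a compact subset of $\Prob_*(G)$. The set of Radon measures on $G$ that are $\mu$-excessive for some $\mu \in \cP$ is dispersive.
\end{proposition}

\begin{proof}
Let $U$, $D$, $L$ and $M$ be as in Definition~\ref{def:dispersive}. After shrinking $U$ and enlarging $D$ we may assume that $U \subseteq D$. By Lemma~\ref{lm:hit} and compactness, there are open sets $\cO_1, \dots, \cO_r$ covering $\cP$, $D$-separated sets $B_1, \dots, B_r$ and $\eta > 0$ such that
\begin{equation} \label{eq:hit}
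(\hat\mu * \delta_y)(UB_i) \ge \eta, \qquad \mu \in \cO_i, \quad y \in G.
\end{equation}

We claim that for each $i$ and each compact set $Q \subseteq G$ there is a finite subset $B'$ of $B_i$ such that $DB' \cap Q = \emptyset$ and
\begin{equation} \label{eq:claim}
\nu(UB') \ge \frac{\eta}{2} \, \nu(L)
\end{equation}
whenever $\mu \in \cP \cap \cO_i$ and $\nu$ is a $\mu$-excessive Radon measure on $G$.

Put $Q' = DD^{-1}Q$. By Lemmas~\ref{lm:finite} and \ref{lm:escape} there is $T$ such that $(\mu_T * \delta_y)(Q') \le \eta/4$ for all $\mu \in \cP$ and $y \in G$. Set
$$\kappa_\mu = \hat\mu * \mu_T = \mu_T * \hat\mu.$$
The first expression together with \eqref{eq:hit}, and the second together with the choice of $T$, give
$$(\kappa_\mu * \delta_x)(UB_i) \ge \eta, \qquad (\kappa_\mu * \delta_x)(Q') \le \eta/4,$$
for all $\mu \in \cP \cap \cO_i$ and $x \in G$. The measures $\kappa_\mu * \delta_x$, with $\mu \in \cP$ and $x \in L$, form a compact subset of $\Prob(G)$. Hence there is a compact set $Q'' \subseteq G$ to which they all give mass at least $1 - \eta/4$. Let
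$$B' = \{b \in B_i \mid Db \cap Q = \emptyset, \; Ub \cap Q'' \ne \emptyset\}.$$
This set is contained in $D^{-1}Q''$, so it is finite by \eqref{eq:count}. If $Db$ meets $Q$, then $Ub \subseteq Q'$. Therefore $(UB_i \cap Q'') \setminus Q' \subseteq UB'$, and it follows that $(\kappa_\mu * \delta_x)(UB') \ge \eta/2$ for $\mu \in \cP \cap \cO_i$ and $x \in L$. If $\nu$ is $\mu$-excessive, then $\kappa_\mu * \nu \le \nu$, whence
$$\nu(UB') \ge \int_L (\kappa_\mu * \delta_x)(UB') \, d\nu(x) \ge \frac{\eta}{2} \, \nu(L).$$
This proves the claim.

Choose an integer $m \ge 2M/\eta$. Starting from the set $\{e\}$, apply the claim $m$ times for each $i = 1, \dots, r$. At each step take $Q = DC'$, where $C'$ is the finite set built so far, and add the resulting set $B'$ to $C'$. The final set $C$ is finite and $D$-separated, and it contains $e$. The $mr$ sets $UB'$ are pairwise disjoint because $U \subseteq D$. If $\nu$ is $\mu$-excessive for some $\mu \in \cP$, then at least $m$ of them satisfy \eqref{eq:claim}, so $\nu(UC) \ge M \nu(L)$.
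\end{proof}


\section{The $G$-space of a family of separated sets} \label{sec:space}

\noindent We now construct $G$-spaces whose Radon measures are controlled by Radon measures on $G$, in the following sense.

\begin{definition} \label{def:shadow}
Let $\lambda$ be a Radon measure on a $G$-space $X$. A \emph{shadow} of $\lambda$ is a Radon measure on $G$ of the form $\lambda \circ \Phi$, where $\Phi \colon C_c(G) \to C_c(X)$ is a positive $G$-equivariant linear map.
\end{definition}

\noindent It is immediate from Definition~\ref{def:excessive} that the shadows of a $\mu$-excessive measure are $\mu$-excessive, and that the shadows of a $\mu$-stationary measure are $\mu$-stationary.

Fix a relatively compact open neighbourhood $U$ of $e$, and let $\cS$ be a non-empty countable family of non-empty $U$-separated subsets of $G$. For $A \in \cS$ and $\varphi \in C_c(G)$ put
$$\varphi_A(g) = \sum_{a \in A} \varphi(ga^{-1}), \qquad g \in G.$$
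(This is the periodization used in the theory of approximate lattices, cf.\ \cite{BH}.) If $\varphi$ is supported in the compact set $K$, then \eqref{eq:count}, applied to $Ag^{-1}$, shows that
\begin{equation} \label{eq:norm}
\|\varphi_A\|_\infty \le N(U,K^{-1}) \, \|\varphi\|_\infty.
\end{equation}
Let $\cA$ be the $C^*$-algebra of bounded functions on $G$ generated by all the functions $\varphi_A$, and let $X_\cS$ be its spectrum. We identify $\cA$ with $C_0(X_\cS)$.

\begin{lemma} \label{lm:space}
With the notation above:
\begin{enumerate}
\item $X_\cS$ is a second countable $G$-space. It is totally disconnected if $G$ is discrete.
\item For each $A \in \cS$, the map $\varphi \mapsto \varphi_A$ is a positive $G$-equivariant linear map from $C_c(G)$ to $C_c(X_\cS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We have $g.\varphi_A = (g.\varphi)_A$ for all $g \in G$. Together with \eqref{eq:norm} this shows that $\cA$ is separable and $G$-invariant, and that $g \mapsto g.f$ is norm continuous for each $f \in \cA$. As $\cA \ne 0$, its spectrum is a second countable $G$-space. If $G$ is discrete, then $\cA$ is generated by the projections $1_{gA}$, with $g \in G$ and $A \in \cS$.

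(ii). It only remains to show that $\varphi_A$ has compact support in $X_\cS$. Evaluation at an element of $G$ is a non-zero character of $\cA$, and these characters are dense in $X_\cS$, because no non-zero element of $\cA$ vanishes at all of them. Take $\psi \ge 0$ in $C_c(G)$ with $\psi = 1$ on $\supp \varphi$. Then $\psi_A(g) \ge 1$ for all $g \in G$ with $\varphi_A(g) \ne 0$. By density, the open subset $\{\varphi_A \ne 0\}$ of $X_\cS$ is contained in the compact set $\{\psi_A \ge 1\}$.
\end{proof}

\noindent Each Radon measure $\lambda$ on $X_\cS$ thus has shadows $\lambda_A$, $A \in \cS$, given by $\lambda_A(\varphi) = \lambda(\varphi_A)$.

\begin{lemma} \label{lm:shadows}
Let $\lambda$ be a Radon measure on $X_\cS$, let $A, A' \in \cS$, let $F \subseteq G$ be finite, and let $E \subseteq G$ be a Borel set.
\begin{enumerate}
\item If $A \subseteq FA'$, then $\lambda_A(E) \le \sum_{c \in F} \lambda_{A'}(Ec)$.
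\item If the sets $cA'$, $c \in F$, are pairwise disjoint subsets of $A$, then $\lambda_A(E) \ge \sum_{c \in F} \lambda_{A'}(Ec)$.
\item If $\lambda_B = 0$ for all $B \in \cS$, then $\lambda = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi \ge 0$ in $C_c(G)$ and $c \in G$ put $\varphi^c(g) = \varphi(gc^{-1})$. Then
$$\sum_{a \in cA'} \varphi(ga^{-1}) = (\varphi^c)_{A'}(g), \qquad g \in G.$$
Hence $\varphi_A \le \sum_{c \in F} (\varphi^c)_{A'}$ in the situation of (i), and the reverse inequality holds in the situation of (ii). Applying $\lambda$ we get inequalities between Radon measures on $G$. Since $(1_E)^c = 1_{Ec}$, these are the ones stated in (i) and (ii).

(iii). The algebra $\cA$ is generated by the functions $\varphi_B$ with $B \in \cS$ and $\varphi \ge 0$, so the open sets $\{\varphi_B > 0\}$ cover $X_\cS$. They are all $\lambda$-null.
\end{proof}

\noindent The sets used in the next proof are products of finite sets, as in the $(C,F)$-construction of del Junco and Danilenko, see \cite{Dan}. Each of them uses infinitely many factors that the previous one omits.

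\begin{proposition} \label{prop:construction}
Let $\cN_1 \subseteq \cN_2 \subseteq \cdots$ be dispersive sets of Radon measures on $G$. Then there is a second countable $G$-space $X$, totally disconnected if $G$ is discrete, with the following property: if $\lambda$ is a Radon measure on $X$, and there is $k$ such that all shadows of $\lambda$ belong to $\cN_k$, then $\lambda = 0$.
\end{proposition}

\begin{proof}
Let $L_1 \subseteq L_2 \subseteq \cdots$ be compact sets with union $G$. Put $F_0 = \{e\}$. Using Definition~\ref{def:dispersive}, choose inductively finite sets $C_j$ and $F_j = F_{j-1}C_j$, for $j \ge 1$, such that
\begin{itemize}
\item[(a)] $e \in C_j$, and $C_j$ is $\overline{U}F_{j-1}$-separated,
\item[(b)] $\nu(UC_j) \ge j \, |F_{j-1}| \, \nu(L_jF_{j-1})$ for all $\nu \in \cN_j$.
\end{itemize}

The sets $Uc_1c_2 \cdots c_j$, for distinct tuples $(c_1, \dots, c_j)$ in $C_1 \times \cdots \times C_j$, are pairwise disjoint. This follows by induction on $j$: if the last entries of two tuples differ we use (a), and if they agree we cancel them. Consequently the increasing union $\Lambda = \bigcup_j F_j$ is $U$-separated, and each element of $\Lambda$ has a unique expansion $c_1c_2c_3 \cdots$, with $c_j \in C_j$ for all $j$ and $c_j = e$ for all but finitely many $j$.

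Partition $\N$ into infinite sets $J_1, J_2, \dots$. For $n, j \ge 1$ put
\begin{align*}
A_n &= \{c_1c_2 \cdots \in \Lambda \mid c_i = e \text{ for all } i \in J_n \cup J_{n+1} \cup \cdots\}, \\
A_{n,j} &= \{c_1c_2 \cdots \in A_n \mid c_1 = \cdots = c_j = e\}.
\end{align*}
All these sets contain $e$. When $j \in J_n$ we see from the expansions that
\begin{itemize}
\item[(c)] $A_n \subseteq F_{j-1}A_{n,j}$,
\item[(d)] the sets $cA_{n,j}$, $c \in C_j$, are pairwise disjoint subsets of $A_{n+1}$.
\end{itemize}
Let $\cS$ consist of all the sets $A_n$ and $A_{n,j}$, and put $X = X_\cS$.

Suppose that all shadows of the Radon measure $\lambda$ on $X$ belong to $\cN_k$. Fix $n$, let $j \in J_n$ with $j \ge k$, and put $\nu = \lambda_{A_{n,j}} \in \cN_j$. By Lemma~\ref{lm:shadows} and by (c), (b) and (d), used in this order,
$$\lambda_{A_n}(L_j) \; \le \; |F_{j-1}| \, \nu(L_jF_{j-1}) \; \le \; \frac1j \, \nu(UC_j) \; \le \; \frac1j \, \lambda_{A_{n+1}}(U).$$
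The number $\lambda_{A_{n+1}}(U)$ is finite and does not depend on $j$. Letting $j$ tend to infinity in $J_n$, we find that $\lambda_{A_n} = 0$. Since $A_{n,j} \subseteq A_n$, Lemma~\ref{lm:shadows} (i) also gives $\lambda_{A_{n,j}} = 0$ for all $j$. As $n$ was arbitrary, $\lambda = 0$ by Lemma~\ref{lm:shadows} (iii).
\end{proof}


\section{Actions with no stationary Radon measure} \label{sec:main}

\noindent We can now prove the main result.

\begin{theorem} \label{thm:main}
Let $G$ be a non-compact, second countable, locally compact group, and let $\cP$ be a $\sigma$-compact subset of $\Prob_*(G)$. Then there is a free second countable $G$-space with a dense orbit on which no non-zero Radon measure is $\mu$-excessive for any $\mu \in \cP$. In particular, no non-zero Radon measure on this space is $\mu$-stationary for any $\mu \in \cP$.

If $G$ is discrete, then there is also a free action of $G$ on $\Can^*$ with no non-zero $\mu$-excessive Radon measure for any $\mu \in \cP$.
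\end{theorem}

\begin{proof}
We may assume that $\cP$ is non-empty. Write it as the union of compact sets $\cP_1 \subseteq \cP_2 \subseteq \cdots$, and let $\cN_k$ be the set of Radon measures on $G$ that are $\mu$-excessive for some $\mu \in \cP_k$. These sets are dispersive by Proposition~\ref{prop:dispersive}. Let $X$ be the $G$-space given by Proposition~\ref{prop:construction}. If $\mu \in \cP_k$ and $\lambda$ is a $\mu$-excessive Radon measure on $X$, then all shadows of $\lambda$ belong to $\cN_k$, so $\lambda = 0$.

The space $X$ is not compact, since compact $G$-spaces carry stationary probability measures. Both statements now follow from Lemma~\ref{lm:free} and the remarks preceding it.
\end{proof}

\noindent Each of the next two corollaries answers the question from \cite[Section 1.3]{AHPTZ}.

\begin{corollary} \label{cor:discrete}
Let $\mu$ be a probability measure on a countable infinite group $G$. The following conditions are equivalent:
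\begin{enumerate}
\item Every $G$-space has a non-zero $\mu$-stationary Radon measure.
\item Every free action of $G$ on $\Can^*$ has a non-zero $\mu$-stationary Radon measure.
\item The support of $\mu$ generates a finite subgroup of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (iii) follows from Theorem~\ref{thm:main} with $\cP = \{\mu\}$. If $\mu$ is supported in a finite subgroup $H$, then the counting measure on any $H$-orbit is a $\mu$-stationary Radon measure. Hence (iii) $\Rightarrow$ (i).
\end{proof}

\begin{corollary} \label{cor:moment}
Let $G$ be a countable infinite group, and let $w \colon G \to [0,\infty)$ be a function that tends to infinity. There is a free action of $G$ on $\Can^*$ which has no non-zero $\mu$-stationary Radon measure for any $\mu \in \Prob(G)$ such that $\sum_g w(g)\mu(g) < \infty$ and some finite subset of $\supp \mu$ generates an infinite group.

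This includes every finitely supported $\mu$ whose support generates an infinite group. In particular, no finitely generated infinite subgroup of $G$ preserves a non-zero Radon measure.
\end{corollary}

\begin{proof}
For each $k \in \N$ and each finite set $S \subseteq G$ that generates an infinite subgroup, consider the set
$$\Big\{\mu \in \Prob(G) \; \Big| \; \sum_{g \in G} w(g)\mu(g) \le k, \; \; \mu(s) \ge 1/k \text{ for all } s \in S \Big\}.$$
It is closed and uniformly tight, and hence a compact subset of $\Prob_*(G)$. Apply Theorem~\ref{thm:main} to the union of these countably many sets. For the last claim, note that a measure which is invariant under $S$ is stationary for the uniform measure on $S$.
\end{proof}

\noindent If $G$ is finitely generated, one action thus works for all non-degenerate measures with finite first, or finite logarithmic, moment.

We turn to invariant measures. The corollary below extends \cite[Theorem C.1]{Monod} to groups without uniform lattices, such as the $p$-adic numbers and all non-unimodular groups.

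\begin{corollary} \label{cor:compact}
Let $G$ be an arbitrary locally compact Hausdorff group. Then every $G$-space has a non-zero invariant Radon measure if and only if $G$ is compact.
\end{corollary}

\begin{proof}
If $G$ is compact, take the image of Haar measure under an orbit map.

Suppose that $G$ is not compact. Let $V$ be a compact neighbourhood of $e$, and choose a countably infinite $V$-separated set. This set and $V$ generate an open $\sigma$-compact subgroup $H$, which is not compact by \eqref{eq:count}. By the Kakutani--Kodaira theorem, \cite[Theorem 8.7]{HR}, $H$ has a compact normal subgroup $N$ such that $H/N$ is second countable. Apply Theorem~\ref{thm:main} to the non-compact group $H/N$ and a probability measure of full support. Since invariant measures are stationary, we obtain an $H$-space $Y$ with no non-zero invariant Radon measure.

As $H$ is open, the induced $G$-space $G \times_H Y$ is the disjoint union of the open sets $g.Y$, $gH \in G/H$. An invariant Radon measure on it vanishes on $Y$, hence on each $g.Y$, and so it is zero.
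\end{proof}


\section{Treating all measures at once} \label{sec:all}

\noindent We finally examine the assumption that $\cP$ is $\sigma$-compact. It cannot be omitted from Theorem~\ref{thm:main}, for any group.

\begin{proposition} \label{prop:sharp}
For each second countable $G$-space $X$ there are a non-degenerate $\mu \in \Prob(G)$ and a non-zero $\mu$-excessive Radon measure on $X$.
\end{proposition}

\begin{proof}
Let $\rho \in \Prob(G)$ have full support. If $X$ has a non-zero finite $\rho$-stationary measure, we are done. Suppose that it has none. Let $K_1 \subseteq K_2 \subseteq \cdots$ be compact sets whose interiors cover $X$. By Lemma~\ref{lm:escape} there are integers $T_k$ such that $\theta_k = \rho_{T_k}$ satisfies $(\theta_k * \delta_y)(K_k) \le 4^{-k}$ for all $y \in X$. The measure $\mu = \sum_{k \ge 1} 2^{-k}\theta_k$ has full support.

Fix $x \in X$ and $n \in \N$. The measures $\theta_k$ commute, so in a product of them we can move the factor with the largest index to the left. This gives
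$$(\theta_{k_1} * \cdots * \theta_{k_t} * \delta_x)(K_n) \le 4^{n-k}, \qquad k = \max\{k_1, \dots, k_t\},$$
the case $k < n$ being trivial. In the expansion of $\mu^{*t}$, the products with largest index $k$ have total weight at most $(1-2^{-k})^t$. Hence
$$\sum_{t=1}^\infty (\mu^{*t} * \delta_x)(K_n) \le \sum_{k=1}^\infty 4^{n-k} \sum_{t=1}^\infty (1-2^{-k})^t \le 4^n.$$
Thus $\lambda = \sum_{t \ge 0} \mu^{*t} * \delta_x$ is a non-zero Radon measure, and $\mu * \lambda = \lambda - \delta_x$.
\end{proof}

\noindent The measure found in the last step is not stationary. For many groups one can indeed exclude stationary measures for all non-degenerate $\mu$ with a single action. Recall that the \emph{FC-centre} of a group is the subgroup of elements with finite conjugacy class. The first part of the next proof is the classical argument of Choquet and Deny.

\begin{proposition} \label{prop:FC}
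Let $G$ be a countable group that has a quotient with infinite FC-centre. Then there is a free action of $G$ on $\Can^*$ which has no non-zero $\mu$-stationary Radon measure for any non-degenerate $\mu \in \Prob(G)$.
\end{proposition}

\begin{proof}
Let $H$ be a quotient of $G$ whose FC-centre $\Delta$ is infinite. Identify Radon measures on $H$ with non-negative functions, and let $\cN$ be the set of $h \ge 0$ such that $\mu * h = h$ for some non-degenerate $\mu \in \Prob(H)$. We first show that
\begin{equation} \label{eq:convex}
h(gz) + h(gz^{-1}) \ge 2h(g), \qquad h \in \cN, \quad g \in H, \quad z \in \Delta.
\end{equation}

Fix $\mu$. The non-negative solutions of $\mu * h = h$ are the non-negative harmonic functions of an irreducible Markov chain on $H$. They are constant if the chain is recurrent. Otherwise each of them is an integral of minimal ones, by the Poisson--Martin representation, \cite[Chapter 7]{Woess}. Here a solution $h > 0$ is minimal if every non-negative solution dominated by a multiple of $h$ is proportional to $h$. We may thus assume that $h$ is minimal. For each $u \in H$ there is $t$ with $\mu^{*t}(u^{-1}) > 0$, and $h(g) \ge \mu^{*t}(u^{-1}) \, h(ug)$ for all $g$. Since $gz = (gzg^{-1})g$ and $z$ has finitely many conjugates, the solution $g \mapsto h(gz)$ is dominated by a multiple of $h$. It is therefore equal to $ch$ for some $c > 0$, and \eqref{eq:convex} follows from $c + c^{-1} \ge 2$.

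Next we show that $\cN$ is dispersive. Let $D, Q \subseteq H$ be finite with $e \in D$, and let $g \in H$. There is a finite $D$-separated set $B$ such that $DB \cap Q = \emptyset$ and $\sum_{b \in B} h(b) \ge h(g)$ for all $h \in \cN$. Indeed, if some $z \in \Delta$ has infinite order, then $B = \{gz^k, gz^{-k}\}$ will do for large $k$, by \eqref{eq:convex}. If not, then for each $z \in \Delta$ the sequence $k \mapsto h(gz^k)$ is convex and periodic, hence constant, and we take $B = \{gz\}$ with $z \in \Delta \setminus g^{-1}D^{-1}Q$. Given a finite set $L$ and $M \in \N$, start from $\{e\}$ and add $M$ such sets for each $g \in L$, as at the end of the proof of Proposition~\ref{prop:dispersive}. The resulting set $C$ is as required in Definition~\ref{def:dispersive}.

Proposition~\ref{prop:construction}, with $\cN_k = \cN$ for all $k$, now gives a totally disconnected second countable $H$-space $X$ with no non-zero stationary Radon measure for any non-degenerate measure on $H$. In particular, $X$ is not compact. The image in $H$ of a non-degenerate measure on $G$ is non-degenerate, so $X$ has the same property as a $G$-space. Apply Lemma~\ref{lm:free} (ii).
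\end{proof}

\begin{example}
Suppose that a subgroup of finite index in the countable group $G$ maps onto $\Z$. The quotient of $G$ by the intersection of the conjugates of the kernel is infinite and virtually abelian, so Proposition~\ref{prop:FC} applies. This covers the free groups and the finitely generated infinite virtually nilpotent groups, which are the groups treated in \cite[Section 1.2]{AHPTZ}.
\end{example}

\noindent Our methods leave two points undecided.

\begin{question}
Does the conclusion of Proposition~\ref{prop:FC} hold for every countable infinite group?
\end{question}

\begin{question}
Suppose that $G$ is not discrete, and that $\mu \in \Prob(G)$ is degenerate but not supported in a compact subgroup. Is there a $G$-space with no non-zero $\mu$-stationary Radon measure?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{AHPTZ}
M.~Alhalimi, T.~Hutchcroft, M.~Pan, O.~Tamuz, and T.~Zheng, \emph{Infinite stationary measures of co-compact group actions}, arXiv:2410.23600.

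\bibitem{Ber}
A.~Bernshteyn, \emph{A short proof of Bernoulli disjointness via the local lemma}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5235--5240.

\bibitem{BH}
M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167} (2018), 2903--2964.

\bibitem{Dan}
A.~I. Danilenko, \emph{$(C,F)$-actions in ergodic theory}, Geometry and dynamics of groups and spaces, Progr. Math., vol.~265, Birkh\"auser, Basel, 2008, pp.~325--351.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and finite sets, Vol.~II, North-Holland, Amsterdam, 1975, pp.~609--627.

\bibitem{GTWZ}
E.~Glasner, T.~Tsankov, B.~Weiss, and A.~Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem{HR}
E.~Hewitt and K.~A. Ross, \emph{Abstract harmonic analysis, Vol.~I}, second ed., Springer, Berlin, 1979.

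\bibitem{HM}
G.~Hjorth and M.~Molberg, \emph{Free continuous actions on zero-dimensional spaces}, Topology Appl. \textbf{153} (2006), 1116--1131.

\bibitem{KMR}
J.~Kellerhals, N.~Monod, and M.~R{\o}rdam, \emph{Non-supramenable groups acting on locally compact spaces}, Doc. Math. \textbf{18} (2013), 1597--1626.

\bibitem{MR}
H.~Matui and M.~R{\o}rdam, \emph{Universal properties of group actions on locally compact spaces}, J. Funct. Anal. \textbf{268} (2015), 3601--3648.

\bibitem{Monod}
N.~Monod, \emph{Invariant measures, Gelfand pairs and integral representations}, arXiv:2611.14085.

\bibitem{Veech}
W.~A. Veech, \emph{Topological dynamics}, Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\bibitem{Woess}
W.~Woess, \emph{Denumerable Markov chains}, EMS Textbooks in Mathematics, European Mathematical Society, Z\"urich, 2009.

\end{thebibliography}
}

\end{document}
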